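\documentclass[11pt]{article}

\usepackage{amsthm,amsmath,amssymb}

\def\reals{{\mathbb R}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}

\begin{document}

\title{An Elekes-type grid on a quadratic hypersurface in $\mathbb{R}^4$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Solomon and Zhang~\cite{SZ} placed $m$ points and $n$ lines with
$\Theta(m^{2/3}n^{1/2})$ incidences on the quadric
$x_1=x_2^2+x_3^2-x_4^2$ in $\reals^4$, with $O(1)$ of the lines in
any 2-flat and $O(n/m^{1/3})$ in any hyperplane. We give a short
proof of their theorem, based on the identity
\[
(a+tx)^2-x(b+t^2x)=a^2+(2at-b)x .
\]
The points, lines and incidences are counted exactly, and neither
Pythagorean triples nor the classification of quadric surfaces is
needed. The hyperplane bound improves to $O(\sqrt n)$.

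Replacing $a$ and $t$ by vectors and projecting to $\reals^3$, we also
find that the bound $O(m^{2/3}n^{1/2}+m+n)$ can fail when no three
lines are coplanar. This answers a question from the same paper.
\end{abstract}

\section{Introduction}

For a finite set $P$ of points and a finite set $L$ of lines, write
$I(P,L)$ for the number of pairs $(p,\ell)\in P\times L$ with
$p\in\ell$, and put $m=|P|$, $n=|L|$. Szemer\'edi and
Trotter~\cite{SzT} proved that $I(P,L)=O(m^{2/3}n^{2/3}+m+n)$ in the
plane. In higher dimensions one can do better if the lines do not
cluster in low-dimensional varieties. In $\reals^3$, with at most $s$
lines in a plane, the work of Guth and Katz~\cite{GK} gives
$I(P,L)=O(m^{1/2}n^{3/4}+m^{2/3}n^{1/3}s^{1/3}+m+n)$. In $\reals^4$,
with at most $s$ lines in a 2-flat and at most $q$ in a hyperplane or
quadric, Sharir and Solomon~\cite{SS4d} obtained
\begin{equation}\label{eq:ss}
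I(P,L)=O\left(2^{c\sqrt{\log m}}\bigl(m^{2/5}n^{4/5}+m\bigr)
+m^{1/2}n^{1/2}q^{1/4}+m^{2/3}n^{1/3}s^{1/3}+n\right),
\end{equation}
where $c$ is an absolute constant.

The hypothesis on quadrics is needed for~\eqref{eq:ss}. Solomon and
Zhang showed this by an example on
\[
S=\{(x_1,x_2,x_3,x_4)\in\reals^4 \mid x_1=x_2^2+x_3^2-x_4^2\}.
\]

\begin{theorem}[Solomon and Zhang {\cite[Theorem 1.3]{SZ}}]\label{th:sz}
Let $k$ be a positive integer and let $\alpha>0$. Then $S$ contains a
set $P$ of $\Theta(k^{3+3\alpha})$ points and a set $L$ of
$\Theta(k^{2+4\alpha})$ lines with $I(P,L)=\Theta(k^{3+4\alpha})$,
such that every 2-flat contains $O(1)$ lines of $L$ and every
hyperplane contains $O(k^{1+3\alpha})$ lines of $L$.
\end{theorem}

The purpose of this note is to give a simpler proof. It yields the
following exact statement.

\begin{theorem}\label{th:main}
For all positive integers $k$ and $r$, the quadric $S$ contains a set
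$P$ of $4k^3r^3$ points and a set $L$ of $k^2r^4$ lines such that
\begin{enumerate}
\item[(i)] each line of $L$ contains exactly $k$ points of $P$, so that
$I(P,L)=k^3r^4$;
\item[(ii)] each 2-flat contains at most two lines of $L$;
\item[(iii)] each hyperplane contains at most $kr^2$ lines of $L$.
\end{enumerate}
\end{theorem}

Theorem~\ref{th:sz} is the case $r=\lceil k^\alpha\rceil$, for which
$k^\alpha\le r\le 2k^\alpha$. The implied constants are absolute, and
the hyperplane bound becomes $O(k^{1+2\alpha})$.

One can also prescribe $m$ and $n$, provided that
$n^{3/4}\le m\le n^{3/2}$. This is the range in which
$m^{2/3}n^{1/2}\ge\max(m,n)$. Take $k=\lceil m^{2/3}n^{-1/2}\rceil$
and $r=\lceil n^{1/2}m^{-1/3}\rceil$. Both rounded numbers are at
least $1$, so $m\le|P|\le256m$ and $n\le|L|\le64n$. Keep any $n$ of
the lines, and then the $m$ points that lie on the most of these
lines. Between $kn/256$ and $kn$ incidences remain, which proves the
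following.

\begin{corollary}\label{co:main}
If $m,n$ are positive integers with $n^{3/4}\le m\le n^{3/2}$, then
$S$ contains $m$ points and $n$ lines with $\Theta(m^{2/3}n^{1/2})$
incidences, with at most two of the lines in any 2-flat and at most
$8\sqrt n=O(n/m^{1/3})$ in any hyperplane.
\end{corollary}

\noindent{\bf Remark.} Let $m=\Theta(n^\beta)$ for a fixed $\beta$ with
$9/8<\beta<3/2$. Then $m^{2/3}n^{1/2}$ exceeds each of
$m^{2/5}n^{4/5}$, $m$, $m^{1/2}n^{5/8}$, $m^{2/3}n^{1/3}$ and $n$ by a
positive power of $n$. Thus \eqref{eq:ss}, with $s=2$ and
$q=8\sqrt n$, would be false if $q$ restricted only hyperplanes.

\paragraph{Proof techniques.}
The points in~\cite{SZ} lie over the integer points of a cube, and the
lines have directions given by primitive Pythagorean triples. That
proof counts the triples by a theorem of Benito and Varona~\cite{BV},
estimates how often each line is listed, and treats the hyperplane
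sections through the classification of real quadric surfaces.

We write $S$ as $w=y^2-xz$ and replace the cube by a box with sides of
order $k$, $kr$ and $kr^2$. In this box the directions $(1,t,t^2)$,
for $t=1,\ldots,r$, already supply enough lines. Every line is listed
once, its points are indexed by $x=1,\ldots,k$, and containment in a
hyperplane is expressed by two explicit equations. The proof uses no
outside results.

\paragraph{Projection to $\reals^3$.}
By projecting their example, Solomon and Zhang obtained
$\Omega(m^{2/3}n^{1/2})$ incidences in $\reals^3$ with $O(1)$ lines in
any plane. They asked whether $O(m^{2/3}n^{1/2}+m+n)$ is an upper
bound under this condition~\cite[Question 4.1]{SZ}. Our proof extends
to higher-dimensional quadrics with only a change of notation, and
gives the following.

\begin{theorem}\label{th:three}
Fix an integer $d\ge1$. For all positive integers $k$ and $r$, there
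are $m=2^d(d+1)(kr)^{d+2}$ points and $n=(kr^2)^{d+1}$ lines in
$\reals^3$, no three of the lines coplanar, whose number of
incidences is
\[
kn=\Theta\left(m^{2/(d+2)}\,n^{d/(d+1)}\right).
\]
\end{theorem}

\noindent{\bf Remark.} The case $d=1$ is the lower bound of~\cite{SZ}.
For $d=2$ and $r=k$ we get $m=12k^8$ points, $n=k^9$ lines and
$k^{10}$ incidences, whereas $m^{2/3}n^{1/2}+m+n=\Theta(k^{59/6})$.
So the proposed upper bound does not hold in general.

\paragraph{Background.}
The use of an unbalanced grid in which each line meets every column is
due to Elekes~\cite{El}. It was carried to three and four dimensions
in~\cite{GK,SS4d}. Over a finite field, the lines with directions
$(1,t,t^2)$ define one of Wenger's graphs~\cite{We}; see~\cite{CMP}
for this description. Their relation to the lines on a quadric in
four-space is classical in finite geometry~\cite[Chapter 3]{PT}.
Tao~\cite{Tao} used a quadric in four-space over a finite field as an
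example for the Kakeya problem.

The closest precursor of our grid is due to Mirzaei, Suk and
Verstra\"ete~\cite[Section 3]{MSV}, who realized parts of Wenger's
graphs in integer boxes in order to avoid short cycles in incidence
graphs. Up to signs and constant factors, their three-dimensional
configuration is ours with $r=k$ and the coordinate $w$ deleted. It
has many coplanar lines, and they do not consider quadrics or
hyperplane bounds. What we add is that this grid, with two independent
parameters and lifted to $S$, has all the properties required in
Theorem~\ref{th:sz}. The idea of deducing (ii) from the absence of
planes in $S$, and that of projecting generically, are taken
from~\cite{SZ}.

\section{Proof of Theorem~\ref{th:main}}\label{sec:main}

\begin{proof}
In the linear coordinates $(w,x,y,z)=(x_1,\,x_4-x_3,\,x_2,\,x_4+x_3)$,
the equation of $S$ is $w=y^2-xz$. Write $[N]=\{1,\ldots,N\}$, and let
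\begin{align*}
P&=\{(y^2-xz,\,x,\,y,\,z)\mid x\in[k],\ y\in[2kr],\ z\in[2kr^2]\},\\
L&=\{\ell_{a,b,t}\mid a\in[kr],\ b\in[kr^2],\ t\in[r]\},
\end{align*}
where
\[
\ell_{a,b,t}=\{(a^2+(2at-b)x,\ x,\ a+tx,\ b+t^2x)\mid x\in\reals\}.
\]
These lines lie on $S$, because
\[
(a+tx)^2-x(b+t^2x)=a^2+(2at-b)x .
\]
They are distinct, since the points with $x=0$ and $x=1$ determine
$a$, $b$ and $t$. Hence $|P|=4k^3r^3$ and $|L|=k^2r^4$.

\smallskip
(i) For $x\in[k]$ we have $a+tx\in[2kr]$ and $b+t^2x\in[2kr^2]$. So
the points of $P$ on $\ell_{a,b,t}$ are exactly the $k$ points with
$x\in[k]$.

\smallskip
(ii) Any 2-flat $\pi$ contains a line on which $x+z$ is a constant
$c$. This line does not lie on $S$, because the section of $S$ by
$x+z=c$ is the strictly convex paraboloid $w=x^2+y^2-cx$. Therefore
$w-y^2+xz$ restricts to a nonzero polynomial of degree at most two on
$\pi$, and such a polynomial vanishes on at most two lines.

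\smallskip
(iii) The hyperplane $Aw+Bx+Cy+Dz=E$ contains $\ell_{a,b,t}$ if and
only if
\[
Aa^2+Ca+Db=E\qquad\text{and}\qquad A(2at-b)+B+Ct+Dt^2=0 .
\]
If $A\ne0$ or $D\ne0$, one of these equations determines $b$ from
$(a,t)$, and there are $kr^2$ pairs $(a,t)$. If $A=D=0$, then
$(B,C)\ne(0,0)$ and the equations read $Ca=E$ and $B+Ct=0$. They hold
for at most one pair $(a,t)$, and there are $kr^2$ values of $b$.
\end{proof}

\section{Proof of Theorem~\ref{th:three}}

We use the following standard fact.

\begin{lemma}\label{le:proj}
Let $P$ and $L$ be finite sets of points and lines in $\reals^N$,
$N\ge4$, with no three lines in a 2-flat. Some projection to
$\reals^{N-1}$ maps them to distinct points and distinct lines, with
the same incidences and with no three lines in a 2-flat.
\end{lemma}

\begin{proof}
Only finitely many flats of dimension at most three are spanned by
members of $P\cup L$. Project along a direction parallel to none of
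them, so that the projection is injective on each. Any two members of
$P\cup L$ lie in such a flat. Hence distinctness, incidence,
non-incidence and skewness are preserved. If three lines have coplanar
images, they are therefore pairwise coplanar, and so they span a flat
of dimension at most three. The projection is injective on this flat,
so the three lines were already coplanar, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:three}]
Repeat Section~\ref{sec:main} with $y,a,t\in\reals^d$, on the quadric
$w=|y|^2-xz$ in $\reals^{d+3}$. Take the points of the quadric with
$x\in[k]$, $y\in[2kr]^d$ and $z\in[(d+1)kr^2]$, and the lines
\[
\{(|a|^2+(2a\cdot t-b)x,\ x,\ a+tx,\ b+|t|^2x)\mid x\in\reals\}
\]
with $a\in[kr]^d$, $b\in[kr^2]$ and $t\in[r]^d$. The lines are
distinct as before, and they lie on the quadric because
\[
|a+tx|^2-x(b+|t|^2x)=|a|^2+(2a\cdot t-b)x .
\]
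This gives the stated values of $m$ and $n$. For $x\in[k]$ we have
$a+tx\in[2kr]^d$ and $b+|t|^2x\in[(d+1)kr^2]$, so each line contains
exactly $k$ of the points. The section by $x+z=c$ is the strictly
convex paraboloid $w=x^2+|y|^2-cx$, so the argument for (ii) shows
that no 2-flat contains three of the lines. Apply
Lemma~\ref{le:proj} $d$ times to reach $\reals^3$. Finally,
$k=(kr)^2/(kr^2)=\Theta(m^{2/(d+2)}n^{-1/(d+1)})$.
\end{proof}

\section{Discussion and open questions}

The construction leaves the following problems open.

\begin{enumerate}
\item
The bound in Theorem~\ref{th:main}(iii) is attained by the hyperplanes
$y=a+tx$, with $a\in[kr]$ and $t\in[r]$. On the other hand, all lines
of $S$ through a given point lie in the tangent hyperplane at that
point. So any configuration on $S$ with the same numbers of points and
incidences has a hyperplane containing at least $r/4$ of its lines.
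How small can the hyperplane bound be made?

\item
We do not know whether $m^{2/3}n^{1/2}$ is the largest possible order
of $I(P,L)$ on $S$ when $n^{3/4}\le m\le n^{3/2}$. For an upper bound
on quadrics, under a restriction on the number of coplanar points, see
Sharir and Solomon~\cite[Theorem 6.1]{SSr}.

\item
The case $d=2$ of Theorem~\ref{th:three} gives
$\Theta(m^{1/2}n^{2/3})$ incidences, which improves on
$m^{2/3}n^{1/2}$ only when $m\ll n$. The following part of the
question of Solomon and Zhang is thus not settled here.
\begin{question}
Suppose that $m\ge n$. Do $m$ points and $n$ lines in $\reals^3$, with
$O(1)$ of the lines in any plane, always have $O(m^{2/3}n^{1/2}+m)$
incidences?
\end{question}
\end{enumerate}

\begin{thebibliography}{99}

\bibitem{BV}
M. Benito and J. L. Varona,
Pythagorean triangles with legs less than $n$,
{\it J. Comput. Appl. Math.} 143 (2002), 117--126.

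\bibitem{CMP}
D. Conlon, E. Mulrenin and C. Pohoata,
Two counterexamples to a conjecture about even cycles,
arXiv:2603.24515.

\bibitem{El}
G. Elekes,
Sums versus products in number theory, algebra and Erd\H{o}s geometry,
in {\it Paul Erd\H{o}s and his Mathematics II},
Bolyai Soc. Math. Stud. 11 (2002), 241--290.

\bibitem{GK}
L. Guth and N. H. Katz,
On the Erd\H{o}s distinct distances problem in the plane,
{\it Ann. of Math.} 181 (2015), 155--190.

\bibitem{MSV}
M. Mirzaei, A. Suk and J. Verstra\"ete,
Constructions of point-line arrangements in the plane with large girth,
arXiv:1911.11713.

\bibitem{PT}
S. E. Payne and J. A. Thas,
{\it Finite Generalized Quadrangles}, 2nd edition,
European Mathematical Society, 2009.

\bibitem{SS4d}
M. Sharir and N. Solomon,
Incidences between points and lines in $\reals^4$,
{\it Discrete Comput. Geom.} 57 (2017), 702--756. Also arXiv:1411.0777.

\bibitem{SSr}
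M. Sharir and N. Solomon,
On rich points and incidences with restricted sets of lines in 3-space,
arXiv:2012.11913.

\bibitem{SZ}
N. Solomon and R. Zhang,
Highly incidental patterns on a quadratic hypersurface in $\reals^4$,
arXiv:1601.01817.

\bibitem{SzT}
E. Szemer\'edi and W. T. Trotter,
Extremal problems in discrete geometry,
{\it Combinatorica} 3 (1983), 381--392.

\bibitem{Tao}
T. Tao,
A new bound for finite field Besicovitch sets in four dimensions,
{\it Pacific J. Math.} 222 (2005), 337--363.

\bibitem{We}
R. Wenger,
Extremal graphs with no $C^4$'s, $C^6$'s, or $C^{10}$'s,
{\it J. Combin. Theory Ser. B} 52 (1991), 113--116.

\end{thebibliography}

\end{document}
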